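\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\PP}{\mathbb{P}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}} \newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}} \newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}} \newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathsf{C}} \newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}} \newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}} \newcommand{\sV}{\mathsf{V}}
\newcommand{\pd}{\partial} \newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li} \DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj} \DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
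\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[GV Invariants, Large Degree Asymptotics and Modular Forms]
{Gopakumar--Vafa BPS Invariants, Large Degree Asymptotics and Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the Gopakumar--Vafa invariants $n^g_d$ of local $\PP^2$ as $d\to\infty$, uniformly in the genus. Together with the known exact formulas next to the Castelnuovo bound, it covers all $g\ge\eps d$, and so leaves out only $o(d)$ of the roughly $d^2/2$ invariants of degree $d$. The answer is expressed through the Eichler integral of the modular form $\eta(\tau)^9/\eta(3\tau)^3$. We also obtain log-concavity in the genus for large $d$, and a phase transition for the Gromov--Witten invariants.
\end{abstract}
\maketitle

\section{Introduction}

Curve counts on a Calabi--Yau 3-fold are seldom given by closed formulas, and ever since the first computations on the quintic \cite{CDGP} one has asked how they grow. The Gopakumar--Vafa (GV) invariants $n^g_d$ \cite{GV} depend on a degree and a genus, and the question is most interesting when both are large. This range enters the counting of states of spinning black holes \cite{KKV} and the divergence of the genus expansion. It has been explored numerically, for local geometries by Couso-Santamar\'ia, Schiappa and Vaz \cite{CSV}, and for compact ones by Alexandrov, Klemm and Pioline \cite{AKP}, who observed a Gaussian profile in $g$.

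The basic test case is local $\PP^2$, the total space of $\mathcal O_{\PP^2}(-3)$. Here $n^g_d$ vanishes for $g>g(d)=(d-1)(d-2)/2$, and two edges of the table of invariants have been studied. For fixed $g$, the conifold singularity leads to the growth law $d^{2g-3}(\log d)^{2g-2}e^{\mathrm{const}\cdot d}$ of \cite{BCOV,KZ}. At the other edge, Guo and Zhou \cite{GZ} proved the prediction of Katz, Klemm and Vafa \cite{KKV}, and gave a closed formula in terms of quasimodular forms for $g(d)-g\le 2d-5$. Wang and Yang \cite{WY} have extended it to $g(d)-g\le 3d-1$. These results concern $O(d)$ of the invariants of degree $d$. In this paper we treat the region between the two edges.

Let us state the result. Write $(p)_\infty=\prod_{n\ge1}(1-p^n)$, let $\chi$ be the nontrivial character modulo $3$, and put
\begin{equation}\label{eq:f}
\begin{gathered}
\beta(\sigma)=\frac{(e^{-\sigma})_\infty^9}{(e^{-3\sigma})_\infty^3},\qquad
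\Lambda(\sigma)=9\sum_{n\ge1}\chi(n)\Li_2(e^{-n\sigma}),\\
f(\sigma)=\frac{\sigma^2+\pi^2}{2}-\Lambda(\sigma),\qquad
A(\sigma)=\sigma f'(\sigma)-f(\sigma),\qquad h(\sigma)=\frac{f(\sigma)}{\sigma}.
\end{gathered}
\end{equation}
Then $\beta$ is modular of weight three and $f''=\beta$. With $q=e^s$ and $\sigma=ds$, define
\begin{equation}\label{eq:M}
M_d(s)=\frac{q^{(d^2-3d)/2}}{(q^{-1})_\infty^3}\cdot
\frac{A(\sigma)\beta(\sigma)^{1/2}}{s^2}\,e^{-\Lambda(\sigma)/s},
\qquad E(s)=\frac{f(ds)}{s}-\frac{3ds}{2}.
\end{equation}
Given $g$, determine $s>0$ and $V$ by
\begin{equation}\label{eq:saddle}
E'(s)=g\coth\frac s2,\qquad V=E''(s)\tanh^2\frac s2+\frac{g}{2\cosh^2(s/2)}.
\end{equation}
Our main result (Theorem \ref{thm:main}) is that for every $\eps>0$, uniformly for $\eps d\le g\le g(d)-\eps d$,
\begin{equation}\label{eq:main}
n^g_d=(-1)^{g+d-1}\,\frac{M_d(s)}{\sqrt{2\pi V}\,(2\sinh\frac s2)^{2g-2}}
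\Bigl(1+O\Bigl(\frac{\log d}{d}\Bigr)\Bigr).
\end{equation}
The genera above this range are covered exactly by \cite{GZ}.

Two special cases show what \eqref{eq:main} contains. If $\gamma=g/d$ stays in a compact subset of $(0,\infty)$, define $\sigma$ by $A(\sigma)=2\gamma\sigma$ and put $\varphi(\gamma)=h(\sigma)-2\gamma\log\sigma$. Then
\begin{equation}\label{eq:linear}
|n^g_d|\sim\frac{\gamma\sigma^2e^{-3\sigma/2}}{\pi^2}
\Bigl(1-\frac{2\gamma}{\sigma\beta(\sigma)}\Bigr)^{-1/2}d^{2g-2}e^{d\varphi(\gamma)}.
\end{equation}
The exponential order has the same shape as for triangulations of high genus \cite{BL}. If instead $g=g(d)/\sqrt5+O(d)$, then with $\phi=(1+\sqrt5)/2$ and $V_0=d^2/(5\sqrt5)$,
\begin{equation}\label{eq:gauss}
|n^g_d|\sim\frac{d^2\phi^{d^2-3d}}{2(\phi^{-2})_\infty^3\sqrt{2\pi V_0}}
\exp\Bigl(-\frac{(g-g(d)/\sqrt5)^2}{2V_0}\Bigr).
\end{equation}
We also show that the Gromov--Witten invariants are asymptotic to the GV invariants when $g/d$ tends to a positive limit below a threshold $\gamma_*\approx4.41$, while above it they are dominated by covers of lines (Theorem \ref{thm:GW}). For $g=o(d)$ we do not obtain an asymptotic equivalent. We obtain only the exponential order (Corollary \ref{cor:all}), and this one corollary uses the recent preprint \cite{Zhao1}.

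The difficulty is that for $q=e^{\sigma/d}$ the degree $d$ part of the partition function grows factorially, while that of its logarithm grows only exponentially. We control this cancellation by a nonlinear system of $q$-difference equations. The symbol of its linearization has the cube of a Jacobi theta function as determinant, and the first zero of that function gives the growth rate. The linearized system has an explicit solution, which we match with the free energy by a maximum principle. The formula of Guo and Zhou provides the boundary condition at $\sigma=\infty$.

Sections 2 and 3 collect the facts that we use about local $\PP^2$ and about modular forms. Section 4 derives the $q$-difference equations. Section 5 solves them near $q=\infty$, and Section 6 near $q=1$. Section 7 extracts the invariants.

\section{Counting Curves in Local $\PP^2$}

In this section we fix notation and recall the results on which the proof rests. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

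\subsection{Gopakumar--Vafa invariants}
Let $K^g_d$ be the Gromov--Witten invariants of local $\PP^2$. The GV invariants are defined by
\[
F=\sum_{g\ge0,\,d\ge1}K^g_d\lambda^{2g-2}t^d
=\sum_{g\ge0}\sum_{d,k\ge1}\frac{n^g_d}{k}\Bigl(2\sin\frac{k\lambda}2\Bigr)^{2g-2}t^{kd}.
\]
They are integers and vanish for $g>g(d)$ \cite{Peng,Kon}. Put
\[
s=\sqrt{-1}\lambda,\quad q=e^s,\quad x=(q^{1/2}-q^{-1/2})^2,\quad Q=-t,\quad \pd=Q\frac{d}{dQ},
\]
and write $F=\sum F_d(q)Q^d$, $Z=e^F$ and $P_d(q)=\sum_g(-1)^{g+d-1}n^g_dx^g$. Then, with $\mu$ the M\"obius function,
\begin{equation}\label{eq:cover}
F_d=\sum_{k|d}\frac{(-1)^{d-d/k}}{k}\frac{P_{d/k}(q^k)}{x(q^k)},\qquad
\frac{P_d}{x}=\sum_{k|d}\frac{(-1)^{d-d/k}\mu(k)}{k}F_{d/k}(q^k).
\end{equation}

\subsection{The partition function and its leading terms}
For a partition $\mu$ let $\kappa_\mu=\sum_i\mu_i(\mu_i-2i+1)$. The formula for $Z$ in terms of Hopf link invariants \cite{AMV,Zhou2}, combined with their expansion in skew Schur functions \cite{Zhou1}, reads
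\begin{equation}\label{eq:vertex}
Z=\sum_{\mu^1,\mu^2,\mu^3}\ \prod_{i\in\Z/3}\Bigl(q^{3\kappa_{\mu^i}/2}Q^{|\mu^i|}
\sum_\nu s_{\mu^i/\nu}\,s_{\mu^{i+1}/\nu}\Bigr).
\end{equation}
Here the power sums are specialized to $\mathsf p_k=q^{k/2}/(1-q^k)$.

Let $G_2(p)=\sum_{n\ge1}np^n/(1-p^n)$. Guo and Zhou \cite[\S5]{GZ} proved that, as Laurent series in $q^{-1}$,
\begin{equation}\label{eq:GZ}
F_d=\frac{q^{(d^2-3d)/2}}{(q^{-1})_\infty^3}\biggl(\binom{d+2}2-3G_2(q^{-1})+O(q^{1-d})\biggr).
\end{equation}
We write $\deg$ for the highest exponent of $q$ in such a series.

\section{Some Preliminaries on Modular Forms}

In this section we record the properties of the functions \eqref{eq:f}, and a theta function identity. The classical identities that we quote can be found in \cite{BBG,Cooper}.

\subsection{The Eichler integral}
One has
\[
\frac{(p)_\infty^9}{(p^3)_\infty^3}=1-9\sum_{n\ge1}\frac{\chi(n)n^2p^n}{1-p^n},\qquad
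\frac{(p^3)_\infty^3}{(p)_\infty^9}=\prod_{n\ge1}\frac{(1+p^n+p^{2n})^3}{(1-p^n)^6}.
\]
The first identity gives $f''=\beta$. The second series has nonnegative coefficients, so $\beta$ increases from $0$ to $1$ on $(0,\infty)$. The Mellin transform of $\Lambda$ is $9\Gamma(z)\zeta(z+2)L(\chi,z)$. Its residues at $z=0$ and $z=-1$ give
\[
f(0)=0,\qquad h(0)=f'(0)=9L'(\chi,-1)=2.9075\ldots.
\]
Hence $A(\sigma)=\int_0^\sigma v\beta(v)\,dv$, and for $\sigma>0$
\[
f'(\sigma)>\sigma,\qquad 0<h'=A/\sigma^2<\tfrac12,\qquad h''=(\sigma^2\beta-2A)/\sigma^3>0 .
\]
The function
\begin{equation}\label{eq:r}
r(\sigma)=e^{-f'(\sigma)}=e^{-\sigma}\prod_{n\ge1}(1-e^{-n\sigma})^{9n\chi(n)}
\end{equation}
decreases from $r(0)$ to $0$. We also recall that for bounded $s$ with $|\arg s|\le\pi/4$,
\begin{equation}\label{eq:modular}
(q^{-1})_\infty^{-3}=\Bigl(\frac s{2\pi}\Bigr)^{3/2}e^{\pi^2/2s}(1+O(s)),\qquad
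G_2(q^{-1})=\frac{\pi^2}{6s^2}+O(s^{-1}).
\end{equation}

\subsection{Theta functions of level three}
Let $I_1=\frac32+3\Z$, and let $I_2$ be its complement in $\frac12+\Z$. For $w\in\frac12+\Z$ put
\[
e_w=\lfloor w^2/6\rfloor,\qquad m_w=\tfrac1{18}\bigl(w^3-\tfrac94w+\chi(2w)\bigr).
\]
For $w=\frac12,\frac32,\frac52,\frac72,\frac92$ these equal $e_w=0,0,1,2,3$ and $m_w=0,0,\frac12,2,\frac92$. Define
\begin{gather*}
\theta_i(y)=\sum_{w\in I_i}(-1)^{w-1/2}p^{e_w}y^w,\qquad
\theta_i'=\sum_{w\in I_i}(-1)^{w-1/2}w\,p^{e_w},\\
\vartheta(y)=\sum_{w}(-1)^{w-1/2}p^{(w^2-1/4)/2}y^w
=(y^{1/2}-y^{-1/2})\prod_{n\ge1}(1-p^n)(1-p^ny)(1-p^n/y).
\end{gather*}

\begin{lem}\label{lm:theta}
We have $\vartheta^3=\alpha_1\theta_1+\alpha_2\theta_2$, where $\alpha_1$ depends only on $p$ and $\alpha_2=-3(p^3)_\infty^3/(p)_\infty$. Moreover
\begin{equation}\label{eq:wronskian}
\theta_1'\,\theta_2(y)-\theta_2'\,\theta_1(y)=(p)_\infty\,\vartheta(y)^3 .
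\end{equation}
\end{lem}

\begin{proof}
Expand $\vartheta^3$ and fix $w=w_1+w_2+w_3$. The remaining sum runs over the lattice $A_2$ if $w\in I_1$, and over a nontrivial coset in its dual if $w\in I_2$. The theta series of such a coset is $3p^{1/3}(p^3)_\infty^3/(p)_\infty$ \cite{BBG}. This proves the first claim. Differentiating at $y=1$ gives $\alpha_1\theta_1'+\alpha_2\theta_2'=0$, so the left side of \eqref{eq:wronskian} equals $\theta_1'\vartheta^3/\alpha_2$. Jacobi's identity gives $\theta_1'=-3(p^3)^3_\infty$.
\end{proof}

\section{A System of $q$-Difference Equations}

In this section we derive a closed system of equations for $Z$ and one auxiliary series. It is a limiting form of the blowup equations, which originate in \cite{NY} and were proposed for local Calabi--Yau 3-folds in \cite{GG,HSW}; see \cite{FGZ,Zhao2} for recent mathematical work on them. We give a direct proof from \eqref{eq:vertex}. It uses the sum over fermion number of \cite{ADKMV} and a shift symmetry of the kind found in \cite{NT}.

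\subsection{The equations}

\begin{prop}\label{prop:system}
There is a unique series $a=\sum_{d\ge1}a_d(q)Q^d$ such that
\begin{equation}\label{eq:system}
\sum_{w\in I_1}t_w=\sum_{w\in I_2}t_w=0,\qquad
t_w=(-1)^{w-1/2}Q^{e_w}q^{m_w}Z(q^wQ)\,e^{wa(Q)}.
\end{equation}
\end{prop}

\begin{proof}
The first equation determines $a$ recursively, so only existence has to be proved. We use the infinite wedge space \cite[Appendix A]{Ok}. Its basis vectors $|\mu,n\rangle$ are the wedges of the vectors $\mathsf e_b$, $b=\mu_i-i+\frac12+n$. Let $\sR$ raise $n$ by one, and let $\sC,\sL,\sK$ be the normally ordered sums of $1,b,b^2$. Their eigenvalues are
\[
n,\qquad |\mu|+n^2/2,\qquad \kappa_\mu+2n|\mu|+n^3/3-n/12.
\]
With $\mathsf a_k$ the bosonic operators, put
\[
\Gamma_\pm=\exp\sum_{k\ge1}\frac{\mathsf p_k\mathsf a_{\pm k}}k,\qquad
\sV=\Gamma_-\Gamma_+,\qquad \sD=q^{3\sK/2}Q^{\sL}z^{\sC}.
\]
For $j=0,\pm1$ let
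\[
\tau_j=\sum_{v\in j+3\Z}z^vQ^{v^2/6}q^{v^3/18-v/8}Z(q^vQ).
\]
We write $\doteq$ for equality up to a constant power of $q$. By \eqref{eq:vertex},
\begin{equation}\label{eq:tau}
\tau_0=\Tr(\sV\sD)^3,\qquad
\tau_j\doteq z^jQ^{1/6}\Tr\bigl[(Q^jq^{1/2})^{\sC}(\sV q^{j\sL}\sD)^3\bigr]\quad(j=\pm1).
\end{equation}

\emph{Step 1: $\tau_{\pm1}$ are two-point functions.}
Let $\sV_j=q^{j\sL}\sV q^{-j\sL}$. We have $q^k\mathsf p_k=\mathsf p_k-q^{k/2}$ and $q^{-k}\mathsf p_k=\mathsf p_k+q^{-k/2}$. So the boson-fermion correspondence gives
\[
\sV_j\doteq\Psi_j\sR^jq^{\sC/2}\doteq q^{\sC/2}\sR^j\Psi_j,\qquad
\Psi_1=\Gamma_-\psi^*(q^{1/2})\Gamma_+,\quad \Psi_{-1}=\Gamma_-\psi(q^{-1/2})\Gamma_+.
\]
The second trace in \eqref{eq:tau} equals $\Tr[\sV_j(Q^jq^{1/2})^{\sC}q^{3j\sL}\sD\,\sV_{-j}\sD\sV\sD]$. Conjugation by $\sR^j$ sends $\sC,\sL,\sK$ to $\sC-j$, $\sL-j\sC+\frac12$, $\sK-2j\sL+\sC-\frac j4$. Therefore
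\[
\sR^jQ^{j\sC}q^{3\sC/2+3j\sL}\sD\,\sR^{-j}\doteq Q^{-1/2}z^{-j}\sD,
\]
and we get
\begin{equation}\label{eq:twopoint}
\tau_j\doteq Q^{-1/3}\Tr(\Psi_j\sD\Psi_{-j}\sD\sV\sD),\qquad j=\pm1.
\end{equation}

\emph{Step 2: truncation.}
Let $U$ be spanned by the $\mathsf e_b$ with $|b|<N$. Identify $\bigwedge U$ with the span of the states in which all $b<-N$ and no $b>N$ occur. In $\tau_0$ and in \eqref{eq:twopoint}, insert the projection onto $\bigwedge U$ next to each $\sD$.

The operator $\Gamma_+$ preserves $\bigwedge U$ and acts there as the exterior power of a triangular matrix, and $\Gamma_-$ is its transpose. So the product of the compressions of $\Gamma_+,\sD,\Gamma_-$ is a scalar multiple of $\bigwedge B$ for some $B\in GL(U)$. The fields $\psi$ and $\psi^*$ compress to the exterior product with a vector $\mathsf v$ and the contraction $\iota_l$ with a covector $l$. For any matrix $B'$ and vector $\mathsf v'$,
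\[
\Tr\bigl(\iota_l\circ(\mathsf v'\wedge)\circ\textstyle\bigwedge B'\bigr)=l\bigl(\adj(1+B')\mathsf v'\bigr),
\]
as one checks for diagonal $B'$ and extends by density. Up to a common factor, the truncated traces for $j=0,1,-1$ are therefore
\[
\det(1+B^3),\qquad l\bigl(\adj(1+B^3)B\mathsf v\bigr),\qquad l\bigl(\adj(1+B^3)B^2\mathsf v\bigr).
\]
Suppose the first one vanishes. Then the adjugate has rank at most one, commutes with $B$, and is annihilated by $1+B^3$. So the third trace is the second one times a cube root of $-1$.

\emph{Step 3: the limit.}
Put $z=Q^{-1/2}y$. On $|\mu,n\rangle$ the operator $\sD$ has order $|\mu|+n(n-1)/2$ in $Q$, so the truncated traces converge $Q$-adically as $N\to\infty$. Modulo $Q$, both $\tau_0$ and its truncations equal $1+q^{9/8}y^3$. By Hensel's lemma they have unique zeros congruent to $-q^{-3/8}$, and the truncated zeros converge. At this zero of $\tau_0$, the ratio $\tau_{-1}/\tau_1$ is thus independent of $Q$.

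Now replace $Q$ by $q^{-3/2}Q$, write the zero as $y=-q^{-3/8}e^{a}$, and put $v=w+\frac32$. The terms of $\tau_j$ become a common multiple of $q^{-\chi(2w)/18}t_w$. Hence $\sum_{I_1}t_w=0$, and the sums of $t_w$ over $\frac12+3\Z$ and over $-\frac12+3\Z$ are proportional. Their constant terms are $1$ and $-1$.
\end{proof}

\subsection{A form that is regular at $q=1$}
Let $T$ be the substitution $Q\mapsto qQ$, and put
\[
\Delta=T^{1/2}-T^{-1/2},\qquad H=\Delta^2F,\qquad \zeta=a+\Delta F.
\]
For $w>0$, with $j$ running over half-integers, define
\[
c_w(e^v)=\sum_{0<j<w}(w-j)\cosh jv,\qquad b_w(e^v)=\sum_{0<j<w}(w-j)\frac{\sinh jv}{2\sinh(v/2)}.
\]
These are Laurent polynomials in $e^{v/2}$ with nonnegative coefficients. We have $c_w(1)=(w^2-\frac14)/2$ and $b_w(1)=w(w^2-\frac14)/6$. Comparing second differences in $w$ gives
\begin{equation}\label{eq:newton}
T^{\pm w}=\tfrac12(T^{1/2}+T^{-1/2})\pm w\Delta+c_w(T)\Delta^2\pm b_w(T)\Delta^3.
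\end{equation}
Let $\bar t_w=t_w\cdot(Z(q^{1/2}Q)Z(q^{-1/2}Q))^{-1/2}$. Then for $w>0$
\begin{equation}\label{eq:tbar}
\bar t_{\pm w}=\pm(-1)^{w-1/2}Q^{e_w}\exp\bigl(c_w(T)H\pm(m_ws+w\zeta+b_w(T)\Delta H)\bigr).
\end{equation}

By \eqref{eq:cover} each $H_d$ is a Laurent polynomial in $q$. By induction from the second equation, each $\zeta_d$ is a Laurent polynomial in $q^{1/2}$. The system is invariant under $(s,w,a)\mapsto(-s,-w,-a)$, so $\zeta$ is odd in $s$. Hence the coefficients of
\[
X=(X',X'')=(\zeta/s,\ \Delta H/s)
\]
are even entire functions of $s$. The system becomes $\cE(X)=0$, where for $i=1,2$
\begin{equation}\label{eq:E}
\cE_i(X)=\sum_{w\in I_i,\ w>0}(-1)^{w-1/2}Q^{e_w}e^{c_w(T)H}\,
\frac{\sinh\bigl(s(m_w+wX'+b_w(T)X'')\bigr)}{s},
\end{equation}
and $H_k=sX''_k/(2\sinh(ks/2))$.

\begin{lem}\label{lm:crude}
There is a constant $C$ such that $|H_d|,|\zeta_d|\le C^d$ whenever $|\re s|\le1/d$.
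\end{lem}

\begin{proof}
Let $B_d$ be the supremum of $\max(|H_d|,|\zeta_d|)$ on this strip, and let $B=\sum B_dQ^d$. By the maximum principle the supremum is attained where $|\re s|=1/d$, and there $|q^{d/2}-q^{-d/2}|>1$. The coefficients of $Q^d$ in the two equations express $3\zeta_d+(q^{d/2}-q^{-d/2})H_d$ and $\zeta_d$ through lower coefficients. Only terms with $e_w\le d$ contribute, and the power of $q$ in each of their monomials is at most $e^{C|w|}$ in modulus. So coefficientwise
\[
B\le C\Bigl(e^{5B}-1-5B+\sum_{w\ge5/2}e^{Cw}Q^{e_w}e^{2w^2B}\Bigr).
\]
The right side is analytic near $(Q,B)=(0,0)$ and is $O(|Q|+|B|^2)$. By the implicit function theorem, $B$ has a convergent majorant.
\end{proof}

\subsection{The genus zero limit}
Let $F^0,H^0,X^0$ be the values of $s^2F,H,X$ at $s=0$. Thus $H^0=\pd^2F^0$. With $Q=e^u$ put
\[
p=Qe^{3H^0},\qquad \cA(u)=\tfrac12(u^2-\pi^2)+3\pd F^0,
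\]
so that $\cA'=\log p$. The next lemma is a form of genus zero local mirror symmetry (compare \cite{ABK}).

\begin{lem}\label{lm:zero}
The series $F^0,H^0,X^0$ converge for $|Q|<r(0)$, and $H^0$ has nonnegative coefficients. At $u=-f'(\sigma)$, that is at $Q=r(\sigma)$, we have
\[
p=e^{-\sigma},\qquad \cA=A(\sigma),\qquad \cA''=1/\beta(\sigma).
\]
For $\sigma>0$, the strictly concave function $-\sigma u-\cA(u)$ of $u<-f'(0)$ has maximum $f(\sigma)$, attained at this point.
\end{lem}

\begin{proof}
At $s=0$ the equations read
\[
\sum_{w\in I_i}(-1)^{w-1/2}p^{e_w}\bigl(m_w+wX'+b_w(1)\,\pd H^0\bigr)=0.
\]
Combine them with the coefficients $\alpha_i$ of Lemma \ref{lm:theta}. The terms linear in $w$ cancel, and $w^3$ contributes $6(p)_\infty^9$. By the pentagonal number theorem, $\chi(2w)$ contributes $2\alpha_2(p)_\infty$. The result is
\[
\pd\log p=1+3\pd H^0=(p^3)_\infty^3/(p)_\infty^9.
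\]
By induction $H^0$ has nonnegative coefficients, and integration gives $Q=r(-\log p)$. Since $r'\ne0$ on $(0,\infty)$, Pringsheim's theorem gives convergence and $|p|<1$ for $|Q|<r(0)$. The series $X'$ converges there too, by the first equation and $\theta_1'\ne0$. Finally, $\cA(-f'(\sigma))$ and $A(\sigma)$ have the same derivative, and both are $(\sigma^2-\pi^2)/2+o(1)$ as $\sigma\to\infty$.
\end{proof}

\section{Higher Order Corrections to the Leading Invariants}

In this section we extend \eqref{eq:GZ} from $O(d)$ terms to a positive proportion of all terms. We write $Y=(F,a)$.

\subsection{A solution of the linearized system}
Put $\cZ(u)=e^{u^3/18s^2}Z(e^u)$ and $\alpha(u)=a-u^2/6s-s/8$. Define $J=(J_F,J_a)$ by
\begin{equation}\label{eq:J}
J_F(u)=\varkappa\,\frac{3\cZ'(u-3s)-\varkappa'\cZ(u-3s)}{\cZ(u)},\qquad
J_a(u)=-\varkappa\,\pd_ue^{3\alpha},
\end{equation}
where
\[
\varkappa=\frac{q^{3/8}}{\sqrt{2\pi s}\,(q^{-1})_\infty^3},\qquad
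\varkappa'=\frac1{2s}+\frac18+3G_2(q^{-1}).
\]
The expression $J_F$ has the form of the one-instanton amplitude of Gu and Mari\~no \cite{GM}. Let
\[
\hat t_w=(-1)^{w-1/2}q^{\chi(2w)/18}\cZ(u+ws)e^{w\alpha}.
\]
The ratio $\hat t_w/t_w$ is the same for all $w\in I_i$. Whatever the series $F$ and $a$ are, direct substitution gives
\begin{equation}\label{eq:shift}
\hat t_{w+3}\,J_F(u+(w+3)s)+w\,\hat t_w\,J_a(u)=-\varkappa e^{3\alpha}(3\pd_u-\varkappa')\,\hat t_w.
\end{equation}
For the solution of \eqref{eq:system}, summation over $w$ yields
\begin{equation}\label{eq:lin}
\sum_{w\in I_i}t_w\bigl(J_F(u+ws)+wJ_a(u)\bigr)=0.
\end{equation}
After division by $e^{-u^2/2s}$, this is an identity of power series in $Q$ with coefficients polynomial in $u$.

Now apply $\int_\R e^{-du}(\cdot)\,du$ term by term to the series in \eqref{eq:J}, and keep the terms of index $k\le d/2$. With $n=d-k$, the Gaussian integrals give $Y_d^*=(F_d^*,a_d^*)$, where
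\begin{equation}\label{eq:Ystar}
\begin{split}
F^*_d&=\frac1{(q^{-1})_\infty^3}\sum_{k\le d/2}q^{n(n-3)/2}\,[Q^k]\,\frac{Z(q^{-3}Q)}{Z(Q)}
\biggl(\binom{n+2}2-3G_2(q^{-1})+3(\pd F)(q^{-3}Q)\biggr),\\
a^*_d&=-\frac d{(q^{-1})_\infty^3}\sum_{k\le d/2}q^{n^2/2}\,[Q^k]\,e^{3a}.
\end{split}
\end{equation}

\subsection{Degree estimates}
Put $\tilde F_d=q^{-d(d-3)/2}F_d$ and $\tilde a_d=q^{-d^2/2}a_d$, and similarly for $Y^*$.

\begin{prop}\label{prop:formal}
We have $\deg\tilde Y_d\le0$ and $\deg(\tilde Y_d-\tilde Y_d^*)\le C-d^2/25$.
\end{prop}

\begin{proof}
Expand $q^{-d^2/2}[Q^d]t_w$ into monomials in the $\tilde F_j$ and $\tilde a_j$. Consider one with indices $j_1,\dots,j_n$, so that $\sum j_l=d-e_w$, and let $j_F$ be the sum of the indices of its factors $\tilde F$. It carries the power of $q$ with exponent
\begin{equation}\label{eq:exponent}
m_w-\tfrac12e_w^2-e_w(d-e_w)+(w-\tfrac32)j_F-\sum_{l<l'}j_lj_{l'}.
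\end{equation}
One has $m_w\le e_w^2/2$ and $e_w-(w-\frac32)=e_{w-3}\ge0$. So \eqref{eq:exponent} is never positive. By \eqref{eq:GZ} and induction in the second equation, $\deg\tilde Y_d\le0$. It follows that the $k$-th term of $\tilde Y^*_d$ has degree at most $-k(d-k)$.

Since $w=O(\sqrt d)$, a monomial with all indices at most $d/2$ has degree at most $-d^2/4+O(d^{3/2})$. The other monomials add up to
\begin{equation}\label{eq:linpart}
q^{-d^2/2}\sum_{w\in I_i}\sum_{k<d/2}[Q^k]t_w\cdot\bigl(q^{w(d-k)}F_{d-k}+wa_{d-k}\bigr).
\end{equation}
So \eqref{eq:linpart} has degree at most $-d^2/6$ for large $d$.

The same is true when $Y_{d-k}$ is replaced by $Y^*_{d-k}$. Indeed, for $s>0$ the resulting terms are Gaussian integrals of terms of \eqref{eq:lin}. A term with a given value of $n$ in \eqref{eq:Ystar} comes from a power $Q^l$ with $l=d-n+O(\sqrt d)$, and its degree is at most $-n(d-n)+O(d^{3/2})$. All the terms with $l\le d/4$ are present, and they cancel by \eqref{eq:lin}. For the others, $d/4\le n\le 3d/4+O(\sqrt d)$.

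Let $D_d=(D'_d,D''_d)=\tilde Y_d-\tilde Y^*_d$. By \eqref{eq:exponent}, the coefficient of $\tilde a_{d-k}$ in the $w$-th term of \eqref{eq:linpart} has degree at most $-k(d-k)$. That of $\tilde F_{d-k}$ has degree at most $-k'(d-k)$, where $k'=e_{w-3}+k-e_w$. Here $k'=0$ only if $\frac32\le w\le\frac92$ and $k=e_w$, and otherwise $k'\ge\max(k,1)/5$. We separate the terms of degree zero and find that, for large $d$, both
\[
D'_d-D'_{d-3}+3D''_d\qquad\text{and}\qquad D'_{d-1}-D'_{d-2}+D''_d
\]
have degree at most
\[
\rho_d=\max\Bigl(-\frac{d^2}6,\ \max_{0\le k<d/2}\Bigl(\deg D_{d-k}-\frac{\max(k,1)\,d}{10}\Bigr)\Bigr)\le-\frac d{10}.
\]
Eliminating $D''_d$ gives the same bound for the third difference of $D'$. By \eqref{eq:GZ}, $\deg D'_d\to-\infty$. So we may sum three times from infinity, and we get $\deg D_d\le\max_{d'\ge d}\rho_{d'}$ for all $d\ge d_0$.

Fix $N$, and let $m$ be the maximum of $\deg D_d+\min(d,N)^2/25$ over $d$. The added weight changes by at most $2kd'/25$ between $d'-k$ and $d'$. If the maximum is attained at some $d\ge d_0$, we get $m\le\max(0,m-d/50)$, and so $m\le0$. Otherwise $m\le d_0^2$. Now let $N\to\infty$.
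\end{proof}

The $k$-th term of $\tilde F_d^*$ is $q^{-k(d-k)}$ times an affine function of $\binom{d+2-k}2$, with coefficients independent of $d$. This is the quadratic property expected at the end of \cite{GZ}. The terms with $k\le 3$ were studied in \cite{GZ,WY}, and the analogous formula for $Z$ was conjectured in \cite{WY}.

\subsection{From degree estimates to analytic estimates}
Let $\re s>0$, $L=1+1/\re s$ and $\sigma=ds$. We have $\deg H_j\le j(j-1)/2$, $\deg\zeta_j\le j^2/2$ and $|1-q^{-j}|\ge1/L$. So Lemma \ref{lm:crude} and the maximum principle give
\begin{equation}\label{eq:crude}
|\tilde F_j|\le L^2C^j,\qquad |\tilde a_j|+|(1-q^{-3j})\tilde F_j|\le LC^j.
\end{equation}
Using the majorant $\exp(LCQ/(1-CQ))$, we see that the $k$-th term of $\tilde Y_d^*$ is at most
\begin{equation}\label{eq:kterm}
d^2L^2\,|(q^{-1})_\infty|^{-3}\min(e^L,L^k)\,C^{k+1}e^{-k\re\sigma/2}.
\end{equation}
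Also $e^{-CL}\le|(q^{-1})_\infty|\le e^{CL}$. Hence $|\tilde Y_d-\tilde Y_d^*|\le C^d$ on the line $\re\sigma=1$. This difference is holomorphic in $q^{-1/2}$ for $|q|>1$, so Proposition \ref{prop:formal} and the Schwarz lemma give, for large $d$,
\begin{equation}\label{eq:schwarz}
|\tilde Y_d-\tilde Y_d^*|\le C^de^{-d\re\sigma/30}\qquad(\re\sigma\ge1).
\end{equation}
In particular, by \eqref{eq:kterm} and \eqref{eq:schwarz},
\begin{equation}\label{eq:far}
\tilde F_d=(q^{-1})_\infty^{-3}\biggl(\binom{d+2}2-3G_2(q^{-1})+O(1)\biggr)\qquad(\re\sigma\ge10\log d).
\end{equation}

\section{Asymptotics of the Free Energy}

In this section we show that $F_d$ is asymptotic to $M_d(s)$ down to arbitrarily small fixed values of $\sigma=ds$.

\subsection{An upper bound with the right exponent}
Fix $\eps,\delta>0$. Call a pair $(s,N)$ \emph{admissible} if
\[
\re s\ge0,\qquad 0<N|s|\le1/\delta,\qquad |2\sinh(ks/2)|\ge\delta k|s|\quad(1\le k\le N).
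\]
For suitable $\delta$, the last condition holds in any closed sector inside $\re s>0$, and also whenever $N|s|\le1$. Put
\[
W_k=\prod_{0\le j<k}r(\eps+j\re s)^{-1},\qquad \|U\|=\sum_{k\le N}|U_k|/W_k.
\]
The sequence $W_k$ is log-convex, so this norm is submultiplicative on $\C[Q]/(Q^{N+1})$. Since $0<f''<1$,
\begin{equation}\label{eq:W}
\log W_k\le k\bigl(h(k\re s)+\eps\bigr).
\end{equation}

Only $w$ with $|s|w^2\le C$ contribute to \eqref{eq:E} modulo $Q^{N+1}$. In each monomial the operators $T$ contribute a factor of modulus at most $e^{Cw}$. Hence, as polynomials in the $H_k,X_k',X_k''$, the coefficients of $\cE_i$ are majorized by those of
\begin{equation}\label{eq:major}
\sum_{w>0}Q^{e_w}\exp\bigl(\tfrac12w^2H+Cw(1+X'+X'')\bigr),\qquad C=C(\delta).
\end{equation}
For positive values of $Q,H,X',X''$, this series converges whenever $Qe^{3H}<1$.

\begin{prop}\label{prop:upper}
As $s\to0$ through admissible pairs, $\|X-X^0\|\to0$. In particular, for small $s$ and $d\le N$,
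\begin{equation}\label{eq:upper}
|X_d|+|s^2Y_d|\le CW_d .
\end{equation}
\end{prop}

\begin{proof}
We apply Newton's method at $X^0$. The series $H$ attached to $X^0$ in \eqref{eq:E} tends to $H^0$ coefficientwise and is dominated by $H^0/\delta$. By Lemma \ref{lm:zero}, $Qe^{3H^0}=e^{-\eps/2}<1$ at $Q=r(\eps/2)$. So \eqref{eq:major} shows that $\cE$ is holomorphic and uniformly bounded on a ball of fixed radius about $X^0$. It also shows that
\[
|\cE(X^0)_k|\le Cr(\eps/2)^{-k},\qquad |\cL_{j+k,j}|\le Cr(\eps/2)^{-k},
\]
where $\cL=(\cL_{j+k,j})$ is the derivative of $\cE$ at $X^0$, a lower triangular matrix of $2\times2$ blocks. Each $\cE(X^0)_k$ tends to zero, so $\|\cE(X^0)\|\to0$.

We claim that $\cL^{-1}$ is uniformly bounded. Fix $k$, and let $s\to0$ and $j\to\infty$. The derivative taken through $H_j$ is $O(1/j)$. So $\cL_{j+k,j}-[Q^k]\cS(Q,q^j)\to0$ uniformly, where $\cS(Q,y)$ has the rows
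\[
e^{\delta_{i1}H^0}\sum_{w\in I_i,\ w>0}(-1)^{w-1/2}p^{e_w}\bigl(w,\ b_w(y)\bigr),\qquad i=1,2.
\]
By \eqref{eq:newton} and \eqref{eq:wronskian},
\[
\det\cS=\tfrac14e^{H^0}\prod_{n\ge1}(1-p^n)^4(1-p^ny)^3(1-p^n/y)^3.
\]
On the disc $|Q|\le r(\eps/2+j\re s)$ we have $|pq^j|\le e^{-\eps/2}$, so $\cS(Q,q^j)^{-1}$ is uniformly bounded there.

Define $\cP_{j+k,j}=[Q^k]\cS(Q,q^j)^{-1}$. Since $W_j/W_{j+k}\le r(\eps+j\re s)^k$, Cauchy's inequality gives
\[
\bigl(|\cP_{j+k,j}|+|\cL_{j+k,j}|\bigr)\,W_j/W_{j+k}\le Ce^{-ck}.
\]
Thus $\cP$ and $\cL$ are uniformly bounded. By dominated convergence in each column, there is $j_0$ such that $1-\cL\cP$ has norm at most $\frac12$ on the multiples of $Q^{j_0}$, for all small $s$. The diagonal blocks of $\cL$ equal the constant matrix $\cS(0,y)$, so $1-\cL\cP$ is strictly lower triangular. Hence $\sum_n(1-\cL\cP)^n$ is uniformly bounded, and the claim follows.

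The contraction principle now gives a zero of $\cE$ at distance $o(1)$ from $X^0$. The equations determine the coefficients recursively, so this zero is $X$.
\end{proof}

\subsection{The terms of low degree}
Fix $0<\eta\le1$. Apply Proposition \ref{prop:upper}, with $\eps=\eta/2$ and $N=k$, on the circle $|s|=\eta/k$. The functions $X_k$, $H_k$, $s^2F_k$ are even and holomorphic inside it. By the Schwarz lemma, for $k|s|\le\eta$ they differ from their values at $s=0$ by at most $C|s|^2r(2\eta)^{-k}$.

Let $K=\lfloor\eta/|s|\rfloor$ and $Y^-=\sum_{k\le K}Y_kQ^k$. A superscript $-$ will mean that $Y$ has been replaced by the polynomial $Y^-$. On a neighbourhood of the disc $|Q|\le r(3\eta)$ we get
\[
F^-=F^0/s^2+O(1),\quad a^-=-\pd F^0/s+O(s),\quad H^-=H^0+O(s^2),\quad \zeta^-=O(s).
\]
On this disc, by \eqref{eq:tbar},
\begin{equation}\label{eq:tbound}
|\bar t_w^{\,-}|\le Ce^{-cw^2}\qquad(e_w\le2K).
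\end{equation}
By \eqref{eq:modular} and Taylor's formula, for $|\arg s|\le\pi/4$ and $|e^u|\le r(3\eta)$,
\begin{equation}\label{eq:Jasym}
J_F^-=\frac{p^{3/2}e^{-\cA(u)/s}}{4\pi^2s}\Bigl(\cA(u)+O\bigl(|s|(1+|u|^2)\bigr)\Bigr),\qquad
J_a^-=O\bigl((1+|u|)\,|e^{-\cA(u)/s}|\bigr).
\end{equation}
By Lemma \ref{lm:zero}, the function $e^{-du-\cA(u)/s}$ has a nondegenerate saddle point at $u=-f'(\sigma)$. Its contribution to $\int e^{-du}J_F^-\,du$ is
\begin{equation}\label{eq:laplace}
\frac{A(\sigma)\beta(\sigma)^{1/2}}{(2\pi)^{3/2}s^{1/2}}\,e^{f(\sigma)/s-3\sigma/2}\,(1+O(s))=M_d(s)(1+O(s)).
\end{equation}

\subsection{Large values of $\sigma$}

\begin{lem}\label{lm:large}
There are $\sigma_2,c>0$, depending on $\eta$, with the following property. Let $|\arg s|\le\pi/4$ and $\sigma_2\le\re\sigma\le10\log d$. Let $\Gamma$ be the segment $u=-\sigma+v$, with $v$ real and $|v|\le\re\sigma/2$. Then for large $d$
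\[
Y_d=\int_\Gamma e^{-du}J^-(u)\,du+O\bigl(e^{-cd}|e^{f(\sigma)/s}|\bigr),
\]
and $F_d=M_d(s)(1+O(s))$.
\end{lem}

\begin{proof}
We measure errors relative to $|q^{d^2/2}(q^{-1})_\infty^{-3}|$. Up to powers of $d$, this is $|e^{f(\sigma)/s}|\exp O(de^{-\sigma_2})$. Note that $1/|s|\le d/\sigma_2$ and $(K+1)\re\sigma\ge\eta d/\sqrt2$. Take $\sigma_2$ large. By \eqref{eq:schwarz} and \eqref{eq:kterm}, we may replace $Y_d$ by the terms $k\le K$ of $Y^*_d$, with relative error $O(e^{-\eta d/4})$.

These terms are the integral over $-\sigma+\R$ of $e^{-du}J^-$, with the power series in $Q$ replaced by their Taylor polynomials of degree $K$. By \eqref{eq:crude} these power series are bounded by $e^{C/|s|}$ on a fixed disc. On $\Gamma$ the Taylor remainders are thus at most $e^{C/|s|}(Ce^{-\re\sigma/2})^{K+1}$. Off $\Gamma$ the Taylor polynomials are at most $e^{(C+|v|)/|s|}$, while the Gaussian factor is at most $e^{-v^2/3|s|}$. Both errors are $O(e^{-\eta d/4})$. This proves the first claim.

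Near $\Gamma$ the phase $\sigma u+\cA(u)$ differs from $v^2/2+\mathrm{const}$ by a function that is uniformly small with its derivatives. So Laplace's method applies uniformly and gives \eqref{eq:laplace}.
\end{proof}

\subsection{Bounded values of $\sigma$}

\begin{thm}\label{thm:F}
For every $\sigma_1>0$ there is $\delta>0$ such that, as $d\to\infty$,
\[
F_d(e^s)=M_d(s)\Bigl(1+O\Bigl(\frac{\log d}d\Bigr)\Bigr)
\]
uniformly for $d|s|\ge\sigma_1$ and $|\arg s|\le\delta$. If $d\re s$ exceeds an absolute constant, the same holds for $|\arg s|\le\pi/4$.
\end{thm}

\begin{proof}
For $\re\sigma\ge\sigma_2$ this follows from Lemma \ref{lm:large} and \eqref{eq:far}. It remains to treat bounded $\sigma$. Put $\sigma_0=\sigma_1/2$, and choose $\eta\le\min(1,\sigma_0/8)$ with $f'(3\eta)<h(\sigma_0)$. Fix a large $S\ge2\sigma_2+2\sigma_1+1$.

We regard $s$ as small, with $|\arg s|\le\delta$, and let $d$ vary. Write $\varsigma=d|s|$. We use Proposition \ref{prop:upper} with $N=\lfloor S/|s|\rfloor$ and a small $\eps$. Call a quantity \emph{negligible} if it is $O(\exp((f(\varsigma)-c_0)/|s|))$, where $c_0>0$ does not depend on $\eps$ and $\delta$ once these are small. Define
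\[
\Phi_d=\int_Ie^{-du}J^-(u)\,du,\qquad I=[-f'(2S),\,-f'(5\eta)].
\]
For a sequence $U=(U',U'')$, let $(\cK U)_d$ be the vector with components
\[
\sum_{w\in I_i}\sum_{k\le K}[Q^k]\bar t_w\cdot\bigl(q^{w(d-k)}U'_{d-k}+wU''_{d-k}\bigr),\qquad i=1,2.
\]

\emph{Step 1: $(\cK Y)_d$ is negligible for $\sigma_0\le\varsigma\le S$.}
We sort the monomials of $\cE(X)_d=0$ by their indices. Those with an index at least $d-K$ add up to $(\cK Y)_d/2s$; the variation of the factor $\bar t_w/t_w$ drops out by \eqref{eq:system}. Those with all indices at most $K$ add up to $O(r(3\eta)^{-d})$, by \eqref{eq:major} at $Q=r(3\eta)$. This is negligible by the choice of $\eta$. Every other monomial has an index $j$ with $K<j<d-K$. By \eqref{eq:major}, Proposition \ref{prop:upper} and log-convexity, their sum is at most
\[
C\max_{K<j<d-K}W_jW_{d-j}\le CW_KW_{d-K}\le C\exp\frac{f(\eta)+f(\varsigma-\eta)+\eps S}{|s|}.
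\]
This is negligible because $f$ is strictly convex and $f(0)=0$.

\emph{Step 2: $(\cK\Phi)_d$ is negligible for $\sigma_0\le\varsigma\le S$, and $Y_d-\Phi_d$ is negligible for $S-1\le\varsigma\le S$.}
By Lemma \ref{lm:zero}, on $I$ we have
\begin{equation}\label{eq:legendre}
|e^{-du-\cA(u)/s}|\le\exp\bigl((f(\varsigma)+C\delta)/|s|\bigr).
\end{equation}
The left side is negligible at points within $O(\delta)$ of $I$ that stay away from $-f'(\varsigma)$. So we may deform $\Gamma$ into $I$, and the second assertion follows from Lemma \ref{lm:large}.

For the first, let $\bar t_w^{\,K}$ be the Taylor polynomial of degree $K$ of $\bar t_w$, which is also that of $\bar t_w^{\,-}$. Translate $u$ by $ws=O(|s|^{1/2})$ in the terms containing $J_F^-$. Up to negligible integrals near the ends of $I$, the components of $(\cK\Phi)_d$ become
\[
\int_Ie^{-du}\sum_{w\in I_i,\ e_w\le K}\bar t_w^{\,K}(e^u)\bigl(J_F^-(u+ws)+wJ_a^-(u)\bigr)\,du.
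\]
By \eqref{eq:Jasym}, the bracket is at most $|s|^{-C}e^{C|w|}|e^{-\cA(u)/s}|$. By \eqref{eq:tbound}, we have $\bar t_w^{\,-}-\bar t_w^{\,K}=O(e^{-cw^2-c/|s|})$ for $|Q|\le r(4\eta)$. So we may replace $\bar t^{\,K}_w$ by $\bar t^{\,-}_w$. Since $\sum\bar t_w^{\,K}=0$, the sum $\sum\bar t_w^{\,-}$ and its derivative are $O(e^{-c/|s|})$ on $I$.

Now sum \eqref{eq:shift}, written for $Y^-$, over these $w$, and divide by $\hat t^{\,-}_w/\bar t^{\,-}_w$. This ratio does not depend on $w\in I_i$, and its logarithmic derivative is $O(s^{-2})$. The terms left unmatched by the shift $w\mapsto w+3$ have $w^2\asymp K$, so \eqref{eq:tbound} applies to them. It follows that the integrand is $O(e^{-c/|s|})$ times the left side of \eqref{eq:legendre}, as required.

\emph{Step 3: a maximum principle.}
Choose $0<\nu<c_0/2S$ so small that
\[
e^\nu r(\sigma_0-\eta)<r(3\eta),\qquad e^\nu r(\varsigma)<r(2\varsigma/3)\quad(\sigma_0\le\varsigma\le S).
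\]
Put $D_d=Y_d-\Phi_d$ and
\[
\omega_d=\exp\frac{f(\varsigma)-\nu(\varsigma-3\sigma_0/2)}{|s|}.
\]
Now fix $\eps$ and $\delta$, small in terms of $\nu$. We claim that for small $s$ one has $|D_d|\le\omega_d$ throughout $\sigma_0-\eta\le\varsigma\le S$. For $\varsigma\le5\sigma_0/4$ this follows from \eqref{eq:upper}, \eqref{eq:W} and \eqref{eq:legendre}. For $\varsigma\ge S-1$ it follows from Step 2.

Suppose that the claim fails along a sequence $s\to0$, and let $d$ maximize $|D_d|/\omega_d$. Pass to a subsequence along which $ds\to\sigma$ and $D_{d+j}/|D_d|\to\xi_j$ for every $j\in\Z$. Then
\[
|\xi_0|=1,\qquad |\xi_j|\le\rho^{-j},\qquad\text{where }\rho=e^\nu r(|\sigma|).
\]
By Steps 1 and 2, $(\cK D)_{d+j}/|D_d|\to0$. The $k$-th coefficient of $\cK$ is $O(r(3\eta)^{-k})$ by \eqref{eq:tbound}, while $\omega_{d+j-k}/\omega_{d+j}\le(e^\nu r(\sigma_0-\eta))^k$. So dominated convergence gives
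\[
\sum_{k\ge0}\cS^*_k\,\xi_{j-k}=0\qquad(j\in\Z),
\]
where $\cS^*(Q)=\sum\cS^*_kQ^k$ has the rows $e^{\delta_{i1}H^0}(\theta_i(e^\sigma),\theta_i')$.

By \eqref{eq:wronskian}, $\det\cS^*$ vanishes only where $p^n=e^{-\sigma}$ for some $n\ge1$. On the circle $|Q|=\rho$ we have $|p|\le e^{-2|\sigma|/3}$, which excludes $n\ge2$. If $n=1$, then $Q=r(\sigma)$ by \eqref{eq:r}. This is also excluded, since $|r(\sigma)|=r(|\sigma|)(1+O(\delta))<\rho$. Hence $(\cS^*)^{-1}$ has an absolutely convergent Laurent series on the circle. Convolving with it gives $\xi=0$, a contradiction.

For $\varsigma\ge\sigma_1$ the claim gives $|D_d|\le\exp((f(\varsigma)-\nu\sigma_0/2)/|s|)$. For small $\delta$ this is exponentially smaller than $|M_d(s)|$. Finally, $I$ can be slightly deformed to pass through $-f'(\sigma)$, and Laplace's method gives \eqref{eq:laplace} for the first component of $\Phi_d$.
\end{proof}

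\section{Asymptotics of the Gopakumar--Vafa Invariants}

In this section we extract the individual invariants from Theorem \ref{thm:F}, and compare the result with earlier predictions.

\subsection{Multiple covers}
Let $\re\sigma$ be bounded below by a positive constant. By \eqref{eq:cover} and \eqref{eq:crude},
\begin{equation}\label{eq:mc1}
|P_d/x|\le C^d|q|^{d^2/2},\qquad |P_d/x-F_d|\le C^d|q|^{d^2/4}.
\end{equation}
If $\sigma$ lies in a compact subset of $\re\sigma>0$, then moreover
\begin{equation}\label{eq:mc2}
|F_d|\le e^{dh(\re\sigma)+o(d)},\qquad |P_d/x-F_d|\le e^{dh(\re\sigma)/2+o(d)}.
\end{equation}
To see this, apply \eqref{eq:upper} to the terms $k\le k_0$ of \eqref{eq:cover}, and \eqref{eq:crude} to the terms $k>k_0$. The latter are $e^{O(d/k_0)}$, which is small enough for large $k_0$ because $h\ge h(0)>0$.

\subsection{The main formula}
The function $E'$ increases to $g(d)-1$, and $g\coth(s/2)$ decreases from $\infty$ to $g$. So \eqref{eq:saddle} has a unique solution $s>0$ whenever $0<g<g(d)-1$.

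\begin{thm}\label{thm:main}
Fix $\eps>0$. As $d\to\infty$, formula \eqref{eq:main} holds uniformly for $\eps d\le g\le g(d)-\eps d$. For large $d$ one also has $(n^g_d)^2>n^{g-1}_dn^{g+1}_d>0$ in this range.
\end{thm}

\begin{proof}
Let $s$ solve \eqref{eq:saddle}, and write $z=s+\sqrt{-1}\theta$ and $x(z)=4\sinh^2(z/2)$. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
(-1)^{g+d-1}n^g_d=\frac1{2\pi}\int_{-\pi}^\pi\frac{P_d(e^z)}{x(z)}\,\frac{2\sinh z}{x(z)^g}\,d\theta.
\end{equation}
On this contour $|x(z)|=x(s)+4\sin^2(\theta/2)$.

Put $\ell=\min(s,1)$ and $N=ge^{-s}$. Since $E'<d^2/2$, we have $ds\ge4\eps$. Hence $E'(s)\asymp d^2$ and $g\asymp d^2\ell$. We also have $N\ge cd$. This is clear for $s\le1$, and for $s\ge1$ it follows from $g(d)-g=O(d^2e^{-s}+1)$.

\emph{The central arc.} Let $\psi(z)=E(z)-g\log x(z)$. Then $\psi'(s)=0$ and
\[
\psi''(s)=E''(s)+2g/x(s)=V\coth^2(s/2)\ge cN/\ell^2.
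\]
On a disc $|z-s|\le c\ell$ we have $E''(z)=O(|z|^{-3})$, and so $\psi''=O(N/\ell^2)$. By \eqref{eq:modular}, the amplitude $2\sinh z\cdot M_d(z)e^{-E(z)}$ is bounded on this disc by a constant times its value at $s$. Take $\delta$ small. By Theorem \ref{thm:F}, the bounds \eqref{eq:mc1} and \eqref{eq:mc2}, and Laplace's method, the arc $|\theta|\le\delta\ell$ contributes
\[
\frac{2\sinh s\cdot M_d(s)}{x(s)^g\sqrt{2\pi\psi''(s)}}\Bigl(1+O\Bigl(\frac{\log d}d\Bigr)\Bigr).
\]
Since $2\sinh s\,\tanh(s/2)=x(s)$, this agrees with \eqref{eq:main}.

\emph{The remaining arcs.} There $|x(s)/x(z)|^g\le e^{-cN}\le e^{-cd}$ and $|\sinh z|\le Cd\sinh s$. Fix a large constant $S$. There are three cases.

Case 1: $ds\le S$. Then $M_d(s)=e^{dh(ds)+o(d)}$. For any fixed $R$, the part $|\theta|\le Rs$ is exponentially small relative to the main term, by \eqref{eq:mc2}. For $|\theta|\ge Rs$ we have $|x(s)/x(z)|^g\le(R/2)^{-2\eps d}$. For large $R$ this outweighs the bound \eqref{eq:mc1}.

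Case 2: $S\le ds\le10\log d$. For $|\theta|\le s$ Theorem \ref{thm:F} applies. We have
\[
E(z)=\frac{(d^2-3d)z}2+\frac{\pi^2}{2z}-\frac{\Lambda(dz)}z.
\]
Compared with $\theta=0$, the real part of the second term decreases by at least $\theta^2/s^3$, and that of the third changes by $O(S^2e^{-S}\theta^2/s^3)$. So $|M_d(z)|\le CM_d(s)$, which suffices. For $|\theta|\ge s$ we have $|x(s)/x(z)|^g\le(3/4)^g$, and $g\ge Sd/5$. Since $M_d(s)\ge e^{sd^2/2-d}$, this outweighs \eqref{eq:mc1} when $S$ is large.

Case 3: $ds\ge10\log d$. Then $|P_d(e^z)/x(z)|\le CM_d(s)$ for all $\theta$, by \eqref{eq:far} and \eqref{eq:mc1}.

This proves \eqref{eq:main}. For the last assertion, insert the factor $x(z)/x(s)+x(s)/x(z)-2$ in \eqref{eq:cauchy}. It equals $-\theta^2\coth^2(s/2)(1+O(\theta/\ell))$ on the central arc, and is $O(d^2)$ everywhere. The signs of $n^{g\pm1}_d$ are known from \eqref{eq:main} with $\eps/2$, so we get
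\[
x(s)^{-1}|n^{g-1}_d|+x(s)|n^{g+1}_d|-2|n^g_d|\sim-|n^g_d|/V<0.
\]
Now apply the inequality of arithmetic and geometric means.
\end{proof}

Suppose that $\gamma=g/d$ stays in a compact subset of $(0,\infty)$. Then $ds=\sigma+O(1/d)$ with $A(\sigma)=2\gamma\sigma$, and $V\sim d(\sigma\beta(\sigma)-2\gamma)/4$. Substituting \eqref{eq:laplace} in \eqref{eq:main} gives \eqref{eq:linear}. Formula \eqref{eq:gauss} follows by expanding $\psi$ to second order at $s=2\log\phi$, where $x=1$ and $\coth(s/2)=\sqrt5$.

\subsection{Comparison with the Gromov--Witten invariants}

\begin{thm}\label{thm:GW}
Let $g/d$ stay in a compact subset of $(0,\infty)$, and let $B_{2g}$ be the Bernoulli number. Then
\[
K^g_d=(1+o(1))\,n^g_d+(1+o(1))\,\frac{3|B_{2g}|\,d^{2g-3}}{2g\,(2g-2)!}.
\]
The equation $\varphi(\gamma)+2\gamma\log2\pi=0$ has a unique positive root $\gamma_*$. If $g/d\to\gamma$, then the first term dominates for $\gamma<\gamma_*$, and the second for $\gamma>\gamma_*$.
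\end{thm}

\begin{proof}
The genus zero GV invariants contribute
\[
\frac{|B_{2g}|}{2g\,(2g-2)!}\sum_{j|d}n^0_j\,(d/j)^{2g-3}
\]
to $K^g_d$. The term $n^0_1=3$ dominates this sum, because $|n^0_j|\le C^j$ and $g\ge\eps d$. The rest of $F_d$ is a Laurent polynomial in $q$ and is even in $s$. We compute its Taylor coefficient by integrating over the lines $\re z=\pm s$. The genus zero terms integrate to zero over $\re z=s$, as one sees by moving the line to the right. So the rest of $K^g_d$ equals
\[
\frac{(-1)^{g+d-1}}{2\pi}\int_\R F_d(e^z)\,\frac{2z}{z^{2g}}\,d\theta .
\]
The argument for the central arc and Case 1 applies, with $z^2$ in place of $x(z)$. It gives the same leading term, since $gs^2\to0$.

The second term of the theorem is $d^{2g}(2\pi)^{-2g}e^{o(d)}$. The function $\varphi(\gamma)=\min_\sigma(h(\sigma)-2\gamma\log\sigma)$ is concave, it tends to $h(0)>0$ as $\gamma\to0$, and $\varphi(\gamma)/\gamma\to-\infty$ as $\gamma\to\infty$. The last assertions follow.
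\end{proof}

\subsection{Comparison with the predictions in fixed genus}
For small genus we need one more input. Zhao \cite{Zhao1} has proved the Maulik--Toda conjecture for local $\PP^2$. Together with \cite{MOOP}, it identifies $P_d(q)$ with the generating polynomial of the perverse filtration on the cohomology of the moduli space of one-dimensional sheaves of degree $d$ and Euler characteristic one. That space has no odd cohomology \cite{Mar}. So the relative hard Lefschetz theorem gives
\begin{equation}\label{eq:pos}
P_d(q)=\sum_{k=0}^{g(d)}N_k\,(q^k+q^{k-2}+\dots+q^{-k}),\qquad N_k\ge0.
\end{equation}

\begin{cor}\label{cor:all}
Put $\varphi(0)=9L'(\chi,-1)$. For every $C$, uniformly for $0\le g\le Cd$,
\[
\log|n^g_d|=2g\log d+d\,\varphi(g/d)+o(d).
\]
\end{cor}

\begin{proof}
By \eqref{eq:linear} we may assume that $g\le g_1=\lceil\eps d\rceil$, with $\eps$ small. By \eqref{eq:pos}, the coefficients of $P_d$ in $x$ are $|n^g_d|=\sum_kN_k\binom{k+g+1}{2g+1}$. Hence $|n^g_d|\le P_d/x^g$ for $x>0$. Evaluating at the saddle point for $g_1$ gives $|n^g_d|\le d^{2g}e^{d\varphi(\eps)+o(d)}$.

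The same formula gives $|n^{g+1}_d|\le d^4(g+1)^{-2}|n^g_d|$. With $j=g_1-g$, it follows that
\[
|n^g_d|\ge(j!)^2d^{-4j}|n^{g_1}_d|\ge d^{2g}\exp\bigl(d\varphi(\eps)-Cd\,\eps\log(1/\eps)+o(d)\bigr).
\]
Now let $\eps\to0$.
\end{proof}

We end with an observation that is not proved here. As $\gamma\to0$ one has $\sigma\sim4\pi^2/(3\log(1/\gamma))$. If $g$ is formally kept fixed in \eqref{eq:linear}, its right side becomes a multiple of $d^{2g-3}(\log d)^{2g-2}e^{d\varphi(0)}$, which is the growth law of \cite{BCOV,KZ}. This suggests that \eqref{eq:linear} remains valid whenever $g\to\infty$ with $g=O(d)$.

\end{document}
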